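\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\law}{\overset{\rm law}{=}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Sharp inequalities and the maximum principle]{Sharp variation inequalities for centered maximal operators: the kernels with a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_\varphi$ be the centered maximal operator of an even probability density $\varphi$ on $\R$. We find all $\varphi$ for which $M_\varphi$ obeys a maximum principle on intervals. They are exactly the mixtures of Gaussians whose variance is an exponential functional of a L\'evy process. Each of them satisfies the sharp inequality
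$$\var M_\varphi f\le \var f,$$
previously established for the Gauss and Poisson kernels. The class contains the $\alpha$-stable kernel precisely when $1\le\alpha\le2$. The corresponding operators on graphs have optimal constant $1$ on $\Z$ and $1-\frac1n$ on the cycle with $n$ vertices, and they contract the $2$-variation on every finite graph. We also show that the inequality above fails for an open dense set of radially decreasing kernels, contrary to a conjecture of Carneiro and Weigt. The case of the Hardy-Littlewood kernel remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The regularity theory of maximal operators starts with Kinnunen's theorem \cite{Ki} that the Hardy-Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$. In one dimension the endpoint $p=1$ leads to the total variation, and the question becomes whether taking a supremum of averages can increase it. For the uncentered operator it cannot, by work of Aldaz and P\'erez L\'azaro \cite{AP} on $\R$ and of Bober, Carneiro, Hughes and Pierce \cite{BCHP} on $\Z$. For the centered operator, Kurka \cite{Ku} and Temur \cite{Te} obtained bounds with large constants. The constant $1$ is known for indicator functions and some related classes \cite{BW,HKS}.

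The same question can be asked on a graph $G=(V,E)$, with
$$\var_pf:=\Big(\sum_{\{u,v\}\in E}|f(u)-f(v)|^p\Big)^{1/p},\qquad \var:=\var_1 .$$
Liu and Xue \cite{LX} and Gonz\'alez-Riquelme and Madrid \cite{GM} studied the optimal constants on complete graphs and stars, and this study was completed in \cite{GKM,LZ}. On paths the optimal constant is unknown, and it is conjectured in \cite{GKM} to be $1-\frac1n$.

A second line of work changes the averages. For a radial probability density $\varphi$ on $\R^d$ put $\varphi_t(x)=t^{-d}\varphi(x/t)$ and
$$M_\varphi f(x):=\sup_{t>0}\,(|f|*\varphi_t)(x).$$
Carneiro and Svaiter \cite{CS} treated the Gauss and Poisson kernels and their discrete versions. Using the heat and Laplace equations, they showed that $M_\varphi f$ is subharmonic on the \emph{detachment set} $\{M_\varphi f>|f|\}$, and they deduced variation inequalities with constant $1$. Their method was carried to other equations in \cite{CFS,BES}. In this paper we determine every kernel for which this subharmonicity holds.

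\subsection{Conjectures and results for the variation on the line}
Let $\beta=\frac12\one_{[-1,1]}$, so that $M_\beta$ is the centered Hardy-Littlewood operator. On $\R$, $\var f$ is the supremum of $\sum_i|f(x_{i})-f(x_{i-1})|$ over finite increasing sequences. The main open problem, which is equivalent to its version on $\Z$ by \cite{HKS}, is the following.

{\it Conjecture A (for the Hardy-Littlewood kernel): $\var M_\beta f\le\var f$ for all $f$ of bounded variation.}

Let $\mathcal K$ be the set of even probability densities on $\R$ that are nonincreasing on $(0,\infty)$. Carneiro and Weigt \cite[Conjecture 1.1]{CW} proposed a general form of this problem.

{\it Conjecture B (for general kernels): $\var M_\varphi f\le\var f$ for all $\varphi\in\mathcal K$ and all $f$ of bounded variation.}

They proved it for indicator functions $f$, and they note that the Gauss and Poisson kernels are the only ones for which it has been fully established. We prove the inequality for an infinite-dimensional family of kernels, characterize that family, and show that Conjecture B fails for most kernels. We do not settle Conjecture A.

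For a random variable $T$ with values in $(0,\infty)$, consider the mixture of Gaussians
$$\varphi^T(x):=\E\big[(4\pi T)^{-d/2}e^{-|x|^2/(4T)}\big],\qquad \int_{\R^d}\varphi^T(x)e^{-i\omega\cdot x}\,dx=\E\, e^{-|\omega|^2T}.$$
This kernel is radially decreasing, and it determines the law of $T$. We call $T$ \emph{regenerative} if for every $\delta>0$ there is a random variable $R_\delta\ge0$, independent of $T$, with
\begin{equation}\label{regen}
(T-\delta)_+\law R_\delta\,T .
\end{equation}
In words, what remains of $T$ after time $\delta$ is a randomly rescaled copy of $T$.

\begin{theorem}[Classification]\label{main}
Let $\varphi$ be an even probability density on $\R$. The following statements are equivalent.
\begin{itemize}
\item[(i)] {\it [Maximum principle]} For every Lipschitz function $f\ge0$ of bounded variation and all $a<b$,
$$\max_{[a,b]}M_\varphi f\le\max\Big\{M_\varphi f(a),\ M_\varphi f(b),\ \max_{[a,b]}f\Big\}.$$
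\item[(ii)] For every bounded Lipschitz function $f\ge0$, $M_\varphi f$ is convex on each component of $\{M_\varphi f>f\}$.
\item[(iii)] $\varphi=\varphi^T$ for a regenerative $T$.
\item[(iv)] $\varphi=\varphi^T$ for an almost surely finite random variable of the form
$$T=\int_0^\zeta e^{\xi_s}\,ds,$$
where $\xi$ is a real L\'evy process and $\zeta$ is either an independent exponential time or $\infty$.
\end{itemize}
Moreover, a radial probability density on $\R^d$ satisfies (ii), with ``subharmonic'' in place of ``convex'', if and only if it satisfies (iii).
\end{theorem}

No smoothness, monotonicity or moment condition on $\varphi$ is assumed. Kernels in this class satisfy the sharp inequalities.

\begin{theorem}[Sharp inequalities]\label{ineq}
Let $\varphi=\varphi^T$ with $T$ regenerative.
\begin{itemize}
\item[(i)] If $d=1$ and $f$ has bounded variation, then $\var M_\varphi f\le\var f$. The constant $1$ is optimal.
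\item[(ii)] If $d=1$, $1<p<\infty$ and $f\in W^{1,p}(\R)$, then $\|(M_\varphi f)'\|_p\le\|f'\|_p$.
\item[(iii)] If $d\ge1$ and $f\in W^{1,2}(\R^d)$, then $\|\nabla M_\varphi f\|_2\le\|\nabla f\|_2$.
\end{itemize}
\end{theorem}

For the classical families the criterion can be decided completely.

\begin{corollary}\label{examples}
In every dimension $d$, condition (iii) of Theorem \ref{main}
\begin{itemize}
\item[(i)] holds for the kernel $c\,(1+|x|^2)^{-\nu-d/2}$, for every $\nu>0$;
\item[(ii)] holds for the Bessel kernel with Fourier transform $(1+|\omega|^2)^{-k}$, $k>0$, if and only if $k\ge1$;
\item[(iii)] holds for the stable kernel with Fourier transform $e^{-|\omega|^\alpha}$, $0<\alpha\le2$, if and only if $\alpha\ge1$;
\item[(iv)] fails for every compactly supported kernel.
\end{itemize}
\end{corollary}

Thus the two kernels of \cite{CS} are the endpoints of the range of fractional heat semigroups with a maximum principle. The failure of the maximum principle for $\beta$ was already known, see \cite{BW,HKS}, and it does not by itself contradict the variation inequality. Our next result shows that the inequality does fail in general.

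\begin{theorem}[Generic failure]\label{generic}
The set of $\varphi\in\mathcal K$ for which some $f$ of bounded variation satisfies $\var M_\varphi f>\var f$ is open and dense in $\mathcal K$ for the $L^1$ distance.
\end{theorem}

In particular, there are smooth compactly supported counterexamples to Conjecture B arbitrarily close to $\beta$. A proof of Conjecture A therefore cannot be stable under small $L^1$ changes of the kernel.

\subsection{Optimal bounds on graphs}
Let $G$ be a finite graph or $\Z$, with Laplacian $\Delta f(v)=\sum_{u\sim v}(f(u)-f(v))$. For bounded $f$ define
$$M^T_Gf(v):=\sup_{\tau\ge0}\E\big[e^{\tau T\Delta}|f|(v)\big].$$
On a complete graph this is the larger of $|f(v)|$ and the mean of $|f|$, so it coincides with the Hardy-Littlewood operator studied in \cite{GM}. On $\Z$, when $T$ is exponential, it is the maximal operator of the Abel means,
$$M^T_\Z f(n)=\sup_{0\le\rho<1}\frac{1-\rho}{1+\rho}\sum_{k\in\Z}\rho^{|k|}|f(n+k)|.$$

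\begin{theorem}[Graphs]\label{graphs}
Let $T$ be regenerative.
\begin{itemize}
\item[(i)] On every finite graph, $\var_2M^T_Gf\le\var_2f$.
\item[(ii)] If $G$ is a path, a cycle or $\Z$, then $\var_pM^T_Gf\le\var_pf$ for all $1\le p<\infty$ and all bounded $f$. For $G=\Z$ and $p=1$ the constant is optimal.
\item[(iii)] If $G$ is the cycle with $n\ge3$ vertices, then
$$\var M^T_Gf\le\Big(1-\frac1n\Big)\var f,$$
with equality for a Dirac delta.
\end{itemize}
\end{theorem}

The passage from subharmonicity to the inequalities with constant $1$ is the idea of Carneiro and Svaiter \cite{CS}, and we include the details for completeness. Property \eqref{regen} for exponential functionals is the Markov property behind Lamperti's representation of self-similar processes \cite{La}; see also \cite{BY}. The new points are that \eqref{regen} can replace the differential equation, and that the maximum principle forces it.

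\section{Proof of the classification}

Throughout, $H_s=e^{s\Delta}$ is the heat semigroup on $\R^d$ or on $G$, and $\E[X;A]$ means $\E[X\one_A]$. On $\R^d$ we have $f*\varphi^T_t=\E[H_{t^2T}f]$.

\subsection{Subharmonicity: Proof of (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) in Theorem \ref{main}}

\begin{lemma}\label{key}
Let $T$ be regenerative. Let $f\ge0$ be bounded, and Lipschitz in the case of $\R^d$. Put $g=\sup_{\tau\ge0}\E[H_{\tau T}f]$. Then for every $\eps>0$,
\begin{equation}\label{keyineq}
g\le\max\Big\{H_\eps g,\ \sup_{0\le s\le\eps}H_sf\Big\}.
\end{equation}
Consequently $g$ is subharmonic on $\Omega=\{g>f\}$. On a graph this means that $\Delta g\ge0$ on $\Omega$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and put $\rho=\tau R_{\eps/\tau}$. Then $\rho$ is independent of $T$ and $(\tau T-\eps)_+\law\rho T$. Since $T>0$, we have $\pi:=\PP(\tau T>\eps)=\PP(\rho>0)$, and
$$\E[H_{\tau T}f;\,\tau T>\eps]=H_\eps\,\E[H_{\tau T-\eps}f;\,\tau T>\eps]=H_\eps\,\E[H_{\rho T}f;\,\rho>0]\le\pi H_\eps g .$$
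In the last step we conditioned on $\rho$. Hence
$$\E[H_{\tau T}f]\le\pi H_\eps g+(1-\pi)\sup_{0\le s\le\eps}H_sf,$$
and \eqref{keyineq} follows by taking the supremum in $\tau$.

If $x\in\Omega$, the second entry of the maximum is smaller than $g(x)$ for small $\eps$. Therefore
\begin{equation}\label{submean}
g(x)\le H_\eps g(x)\qquad\text{for all small }\eps>0 .
\end{equation}
On a graph, dividing $H_\eps g(x)-g(x)$ by $\eps$ gives $\Delta g(x)\ge0$.

On $\R^d$ the function $g$ is bounded and Lipschitz, so $\Omega$ is open. Suppose that $g$ is not subharmonic there. Then some closed ball in $\Omega$ carries a harmonic function $h$ with $g\le h$ on the boundary and $g>h$ somewhere inside. For small $\eta>0$ the function $g-h+\eta|x|^2$ attains its maximum over the ball at an interior point $x_0$. So there is a smooth $\psi\ge g$ on $\R^d$, constant outside a compact set, with $\psi(x_0)=g(x_0)$ and $\Delta\psi(x_0)=-2d\eta$. This gives $H_\eps g(x_0)\le H_\eps\psi(x_0)<g(x_0)$ for small $\eps$, contradicting \eqref{submean}.
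\end{proof}

Since $g=M_\varphi f$ for $\varphi=\varphi^T$, the lemma proves (iii) $\Rightarrow$ (ii) in every dimension.

Now assume (ii) with $d=1$, and suppose that the inequality in (i) fails. Let $x$ be the leftmost point where $M_\varphi f$ attains its maximum over $[a,b]$. Then $a<x<b$ and $M_\varphi f(x)>f(x)$. So $M_\varphi f$ is convex near its local maximum $x$, and hence constant near $x$. This contradicts the choice of $x$ and proves (i).

\subsection{Recovering the Gaussians: Proof of (i) $\Rightarrow$ (iii) in Theorem \ref{main}}

Let $\Phi$ be the Fourier transform of $\varphi$. It is real, even and continuous, and it vanishes at infinity. Denote by $\mathcal M$ the set of functions
$$m(\omega)=\int_{(0,\infty)}\Phi(t\omega)\,d\mu(t),$$
where $\mu$ is a finite nonnegative measure. We first turn the maximum principle into a decomposition of the kernel.

\begin{lemma}\label{onestep}
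Assume (i). For every $m\in\mathcal M$ and $\eps>0$ there are $\widetilde m\in\mathcal M$ and a finite nonnegative measure $\nu$ on $[-\eps,\eps]$ such that
$$m(\omega)=\cos(\eps\omega)\,\widetilde m(\omega)+\int\cos(z\omega)\,d\nu(z).$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\mu$ is a probability measure. Let $\psi=\int\varphi_t\,d\mu(t)$. For real-valued $f$ write $Sf=\sup_{t>0}f*\varphi_t$, with no absolute value. If $f$ is Lipschitz and compactly supported, we apply (i) to $f+\|f\|_\infty$ and obtain
\begin{equation}\label{support}
\int f\psi\le Sf(0)\le\max\Big\{Sf(-\eps),\ Sf(\eps),\ \max_{[-\eps,\eps]}f\Big\}.
\end{equation}
By uniform approximation this holds for every real $f\in C_0(\R)$.

Let $X$ be the disjoint union of $[-\eps,\eps]$ and two copies of $[0,\infty]$, labelled by the signs $\pm$. To $z\in[-\eps,\eps]$ assign the measure $\delta_z$. To $t$ in the copy $\pm$ assign $\varphi_t(x\mp\eps)\,dx$, understood as $\delta_{\pm\eps}$ for $t=0$ and as $0$ for $t=\infty$. This assignment is weak$^*$ continuous from the compact space $X$ to $C_0(\R)^*$. Its averages against probability measures on $X$ therefore form a weak$^*$ compact convex set. The support function of this set is the right-hand side of \eqref{support}. By the Hahn-Banach theorem, $\psi(x)\,dx$ belongs to the set.

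Since $\psi$ has mass $1$, no weight falls on $t=\infty$. Combining the weights at $t=0$ with those on $[-\eps,\eps]$, we get
$$\psi=\int_{(0,\infty)}\varphi_t(\cdot-\eps)\,d\mu_+(t)+\int_{(0,\infty)}\varphi_t(\cdot+\eps)\,d\mu_-(t)+\nu .$$
The real part of the Fourier transform of this identity is the claim, with $\widetilde m$ defined by $\mu_++\mu_-$.
\end{proof}

{\it Step 1: A random walk stopped at an independent time.} Fix $\eps>0$. Starting from $m_0=\Phi$, Lemma \ref{onestep} gives $m_k\in\mathcal M$ and measures $\nu_k$ on $[-\eps,\eps]$ with
$$m_k(\omega)=\cos(\eps\omega)\,m_{k+1}(\omega)+c_k(\omega),\qquad c_k(\omega)=\int\cos(z\omega)\,d\nu_k(z).$$
Let $\pi_k=c_k(0)$. Then $m_n(0)=1-\sum_{k<n}\pi_k\ge0$ and $|m_n|\le m_n(0)\le1$. For $0<|\eps\omega|<\pi/2$ the powers of $\cos(\eps\omega)$ tend to zero, so
\begin{equation}\label{series}
m_n(\omega)=\sum_{k\ge n}\cos^{k-n}(\eps\omega)\,c_k(\omega).
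\end{equation}
Taking $n=0$ and $\omega\to0$, dominated convergence gives $\sum_k\pi_k=1$. Let $N$ be a random integer with $\PP(N=k)=\pi_k$, and put $T_\eps=\eps^2N/2$.

We have $|c_k(\omega)-\pi_k|\le\pi_k\eps^2\omega^2/2$. Also, for fixed $\omega\ne0$, $\cos(\eps\omega)=\exp(-(1+o(1))\eps^2\omega^2/2)$ as $\eps\to0$, and hence
$$\sup_{k\ge0}\big|\cos^k(\eps\omega)-e^{-k\eps^2\omega^2/2}\big|\to0 .$$
It follows from \eqref{series} that, for fixed $\omega\neq0$ and uniformly in $n$,
\begin{equation}\label{approx}
m_n(\omega)+\PP(N<n)=\E\exp\Big(-\omega^2\big(T_\eps-\tfrac12\eps^2n\big)_+\Big)+o(1)\qquad\text{as }\eps\to0 .
\end{equation}

{\it Step 2: The mixing variable.} For $n=0$, \eqref{approx} says that $\E e^{-\omega^2T_\eps}\to\Phi(\omega)$. Since $\Phi(\omega)\to1$ as $\omega\to0$, the continuity theorem for Laplace transforms \cite[XIII.1]{Fe} shows that $T_\eps$ converges in law to a finite random variable $T\ge0$ with $\Phi(\omega)=\E e^{-\omega^2T}$. As $\Phi$ vanishes at infinity, $\PP(T=0)=0$. Thus $\varphi=\varphi^T$.

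{\it Step 3: Regeneration.} Given $\delta>0$, take $n=\lceil2\delta/\eps^2\rceil$. The right-hand side of \eqref{approx} tends to $\E e^{-\omega^2(T-\delta)_+}$. The left-hand side equals $\int\Phi(t\omega)\,d\lambda_\eps(t)$ for a probability measure $\lambda_\eps$ on $[0,\infty)$, the term $\PP(N<n)$ being its mass at $0$. Along a subsequence, $\lambda_\eps$ converges weakly to a probability measure $\lambda$ on $[0,\infty]$. Therefore
$$\int_{[0,\infty)}\Phi(t\omega)\,d\lambda(t)=\E e^{-\omega^2(T-\delta)_+}\qquad(\omega\ne0).$$
Letting $\omega\to0$ shows that $\lambda(\{\infty\})=0$. Let $R_\delta$ be independent of $T$ and distributed as $t^2$ under $\lambda$. Then $R_\delta T$ and $(T-\delta)_+$ have the same Laplace transform, which proves \eqref{regen}.

Finally, suppose that a radial density $\varphi$ on $\R^d$ has the subharmonicity property. Testing it on functions of $x_1$ alone, we see that the first marginal of $\varphi$ satisfies (ii), and hence (iii). The Fourier transform of $\varphi$ then equals $\E e^{-|\omega|^2T}$ on the first axis, and so everywhere because it is radial.

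\subsection{L\'evy processes: Proof of (iii) $\Leftrightarrow$ (iv) in Theorem \ref{main}}

Assume (iv). Let $\sigma\in(0,\infty]$ be the time at which $\int_0^se^{\xi_r}dr$ reaches $\delta$. Then $\{T>\delta\}=\{\sigma<\zeta\}$, and on this event
$$T-\delta=e^{\xi_\sigma}\int_0^{\zeta-\sigma}e^{\xi_{\sigma+r}-\xi_\sigma}\,dr .$$
By the strong Markov property of $\xi$ and the lack of memory of $\zeta$, conditionally on $\{\sigma<\zeta\}$ the last integral is a copy of $T$ independent of $\xi_\sigma$. So \eqref{regen} holds with $R_\delta$ distributed as $e^{\xi_\sigma}\one_{\{\sigma<\zeta\}}$.

Conversely, assume (iii) and put
$$\ell(x)=\E\exp(-e^xT),\qquad \ell(-\infty)=1,\quad\ell(\infty)=0 .$$
By dominated convergence, $\ell$ is continuous on $[-\infty,\infty]$, and $\ell'$, $\ell''$ are bounded and vanish at $\pm\infty$. Let $Y_\eps=\log R_\eps\in[-\infty,\infty)$. By \eqref{regen},
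\begin{equation}\label{gen}
\frac{\E\,\ell(x+Y_\eps)-\ell(x)}{\eps}=\E\,\frac{\exp(-e^x(T-\eps)_+)-\exp(-e^xT)}{\eps}\longrightarrow e^x\ell(x)\qquad\text{as }\eps\to0 .
\end{equation}

{\it Step 1: A limiting generator.} Put $c(y)=y/(1+y^2)$ and $w(y)=y^2/(1+y^2)$, both extended continuously to $[-\infty,\infty]$. The function
$$D_x(y)=\frac{\ell(x+y)-\ell(x)-c(y)\ell'(x)}{w(y)},\qquad D_x(0)=\tfrac12\ell''(x),$$
is continuous in $y\in[-\infty,\infty]$ and bounded uniformly in $x,y$. The left-hand side of \eqref{gen} equals $b_\eps\ell'(x)+\int D_x\,d\gamma_\eps$, where
$$b_\eps=\eps^{-1}\E\,c(Y_\eps),\qquad d\gamma_\eps(y)=\eps^{-1}w(y)\,\PP(Y_\eps\in dy).$$
Divide \eqref{gen} by $1+|b_\eps|+\|\gamma_\eps\|$ and pass to a subsequence. We obtain $\iota\ge0$, $b\in\R$ and a nonnegative measure $\gamma$ on $[-\infty,\infty]$ such that $\iota+|b|+\|\gamma\|=1$ and
\begin{equation}\label{limitgen}
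b\,\ell'(x)+\int D_x\,d\gamma=\iota\,e^x\ell(x)\qquad(x\in\R).
\end{equation}
As $x\to-\infty$, $D_x(y)\to0$ for $y<\infty$ while $D_x(\infty)\to-1$. Hence $\gamma(\{\infty\})=0$.

The left-hand side of \eqref{limitgen} is now in L\'evy-Khintchine form (see \cite[Sections 8 and 31]{Sa}). It is the generator, applied to $\ell$, of a L\'evy process $\xi$ with drift $b$, Gaussian variance $\gamma(\{0\})$ and L\'evy measure $w^{-1}\gamma$ on $\R\setminus\{0\}$, which is sent to $-\infty$ at an independent exponential time $\zeta$ of rate $\gamma(\{-\infty\})$. Rate zero means $\zeta=\infty$.

{\it Step 2: The constant $\iota$ is positive.} Suppose that $\iota=0$. Letting $x\to\infty$ in \eqref{limitgen} gives $\gamma(\{-\infty\})=0$, and Dynkin's formula gives $\E\,\ell(x+\xi_1)=\ell(x)$ for all $x$. Now $\ell(x)=\PP(W>x)$, where $W=\log(\mathbf e/T)$ and $\mathbf e$ is an independent standard exponential variable. Thus $W-\xi_1\law W$, with $W$ and $\xi_1$ independent. The characteristic function of $W$ does not vanish near the origin, so that of $\xi_1$ equals $1$ there, and $\xi_1=0$ almost surely. By uniqueness of the L\'evy-Khintchine representation, $b=0$ and $\gamma=0$. This contradicts $\iota+|b|+\|\gamma\|=1$.

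{\it Step 3: Conclusion.} Dividing $b$ and $\gamma$ by $\iota$, we may assume that $\iota=1$ in \eqref{limitgen}. Set $\xi_s=-\infty$ for $s\ge\zeta$, and let $I_s=\int_0^se^{\xi_r}dr$. By \eqref{limitgen} and It\^o's formula,
$$Z_s=\ell(x+\xi_s)\exp(-e^xI_s)$$
is a local martingale. It is bounded, so it converges almost surely and $\ell(x)=\E Z_\infty\le\E\exp(-e^xI_\infty)$. Letting $x\to-\infty$ shows that $I_\infty<\infty$ almost surely. This forces $\liminf_{s\to\infty}\xi_s=-\infty$, and hence $Z_\infty=\exp(-e^xI_\infty)$. So $T$ and $I_\infty=\int_0^\zeta e^{\xi_r}dr$ have the same Laplace transform. This proves (iv) and completes the proof of Theorem \ref{main}. \qed

\subsection{The classical kernels: Proof of Corollary \ref{examples}}
Let $\Gamma_k$ denote a gamma variable of shape $k$ and rate $1$. Positive multiples of a regenerative variable are regenerative.

\begin{proof}[Proof of Corollary \ref{examples} (i)]
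If $B$ is a standard Brownian motion, Dufresne's identity \cite{Du} states that $\int_0^\infty e^{2(B_s-\nu s)}ds\law1/(2\Gamma_\nu)$ for $\nu>0$. So $T=1/(4\Gamma_\nu)$ is regenerative, and $\varphi^T(x)$ is a constant multiple of $\E[\Gamma_\nu^{d/2}e^{-|x|^2\Gamma_\nu}]$, hence of $(1+|x|^2)^{-\nu-d/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples} (ii)]
Here $T=\Gamma_k$. For $k=1$ take $\xi=0$ and $\zeta$ standard exponential in Theorem \ref{main} (iv).

For $k>1$ let $-\xi$ be a compound Poisson process of rate $1$ with exponential jumps of rate $k-1$. Then $\int_0^\infty e^{\xi_s}ds=\sum_{j\ge0}\mathbf e_jU_1\cdots U_j$, where the $\mathbf e_j$ are standard exponential, the $U_j$ have law ${\rm Beta}(k-1,1)$, and all are independent. Since $U_1\Gamma_k\law\Gamma_{k-1}$, we have $\Gamma_k\law\mathbf e_0+U_1\Gamma_k$. Iterating this identity shows that the series has the law of $\Gamma_k$.

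For $k<1$ we have $\PP(T\le x)/x\to\infty$ as $x\to0$. If \eqref{regen} held, Fatou's lemma would give $\PP(0<T-\delta\le x)/x\to\infty$. This is false, since the density of $T$ is bounded near $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples} (iii)]
Put $a=\alpha/2$, so that $\E e^{-qT}=e^{-q^a}$. For $\alpha=2$ the variable $T$ is constant and \eqref{regen} is clear.

For $1\le\alpha<2$ let $X$ be the stable process without positive jumps for which $\E e^{\lambda X_s}=e^{s\lambda^{1/a}}$, $\lambda\ge0$. Its first passage time $T_x$ above $x>0$ satisfies $\E e^{-qT_x}=e^{-xq^a}$ by \cite[Theorem VII.1]{Be}. So $T_x\law x^{1/a}T$. The Markov property at time $\delta$ gives \eqref{regen} with $R_\delta$ distributed as $(1-X_\delta)^{1/a}\one_{\{T_1>\delta\}}$.

Now let $\alpha<1$ and suppose that \eqref{regen} holds. Integrating $q^{z-1}\E e^{-qT}$ over $q>0$ gives
$$J(z):=\E\,T^{-z}=\frac{\Gamma(1+z/a)}{\Gamma(1+z)}$$
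for $\operatorname{Re}z>0$, and by continuity for $\operatorname{Re}z=0$. Put $\chi_\delta(\theta)=\E[R_\delta^{-i\theta};R_\delta>0]$. Then
$$\E\big[(T-\delta)^{-i\theta};\,T>\delta\big]=\chi_\delta(\theta)J(i\theta).$$
We differentiate at $\delta=0$. This is justified because $\PP(T\le2\delta)=O(\delta^2)$, and on $\{T>2\delta\}$ the difference quotient is at most $2|\theta|/T$. We obtain
$$\frac{1-\chi_\delta(\theta)}{\delta}\longrightarrow\Psi(\theta):=-i\theta\,\frac{J(1+i\theta)}{J(i\theta)} .$$
By Stirling's formula, $|\Psi(\theta)|\sim(\theta/a)^{1/a}$ as $\theta\to\infty$.

On the other hand, if $|z|=1$ or $z=0$, then $|1-z^n-n(1-z)|\le n^2\operatorname{Re}(1-z)$ for every positive integer $n$. For $|z|=1$ this follows from $1-z^n-n(1-z)=(1-z)\sum_{j<n}(z^j-1)$ and $|1-z|^2=2\operatorname{Re}(1-z)$. Taking $z=R_\delta^{-i}\one_{\{R_\delta>0\}}$ and averaging gives $|1-\chi_\delta(n)|\le2n^2|1-\chi_\delta(1)|$. Hence $|\Psi(n)|\le2n^2|\Psi(1)|$, which is impossible because $1/a>2$.
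\end{proof}

Part (iv) of the corollary holds because every $\varphi^T$ is strictly positive.

\section{Proof of the results on the variation}

\subsection{Optimal bounds in Euclidean space: Proof of Theorem \ref{ineq}}
Passing from $f$ to $|f|$ increases none of the quantities involved, so we assume $f\ge0$. We write $g=M_\varphi f$ and $w=g-f$.

\begin{proof}[Proof of Theorem \ref{ineq} (i) and (ii)]
{\it Step 1: Bounded Lipschitz functions.} We show that $\|g'\|_p\le\|f'\|_p$ for $1\le p<\infty$. Almost everywhere on $\{w=0\}$ we have $g'=f'$. On a component $(a,b)$ of $\{w>0\}$ the function $g$ is convex, so $\sigma=p|g'|^{p-1}\sgn g'$ is bounded and nondecreasing. By convexity of $|\cdot|^p$ and integration by parts, for almost all $a<a'<b'<b$,
$$\int_{a'}^{b'}\big(|f'|^p-|g'|^p\big)\ge-\int_{a'}^{b'}\sigma w'\ge\sigma(a')w(a')-\sigma(b')w(b').$$
If $b<\infty$, then $w(b')\to0$ as $b'\to b$. If $b=\infty$, then $g$ is bounded and convex on a right half-line, so $\sigma\le0$. The symmetric statements hold at $a$. Thus $\int_a^b|g'|^p\le\int_a^b|f'|^p$, and we sum over the components.

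{\it Step 2: Sobolev functions.} If $f\in W^{1,p}(\R)$, its mollifications $f_n$ are bounded and Lipschitz, converge uniformly to $f$, and satisfy $\|f_n'\|_p\le\|f'\|_p$. Then $M_\varphi f_n\to g$ uniformly, and (ii) follows from Step 1 by weak compactness.

{\it Step 3: Functions of bounded variation.} Each $f*\varphi_t$ is continuous, so $g$ is lower semicontinuous. We claim that $g$ is left-continuous at $x$ when $f(x-)\le f(x+)$.

Let $\eta>0$. If $y<x$, at most half of the mass of $\varphi_t(y-\cdot)$ lies to the right of $x$. So there is $t_1>0$ such that, for $t\le t_1$ and $y<x$ close enough to $x$,
$$f*\varphi_t(y)\le\tfrac12\big(f(x-)+f(x+)\big)+\eta\le g(x)+\eta .$$
The functions $f*\varphi_t$ with $t\ge t_1$ are equicontinuous, and the claim follows. In the same way $g$ is right-continuous at $x$ when $f(x-)\ge f(x+)$. Thus $g$ is continuous from at least one side at every point, and it is continuous outside a countable set $D$.

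Let $f_n=f*\eta_n$, where $\eta_n$ is a standard mollifier. Then $\liminf_nM_\varphi f_n\ge g$ and $M_\varphi f_n\le g*\eta_n$. Hence $M_\varphi f_n\to g$ outside $D$. By Step 1, $\var M_\varphi f_n\le\var f_n\le\var f$. So $\sum_i|g(x_i)-g(x_{i-1})|\le\var f$ for increasing sequences outside $D$, and one-sided continuity removes this restriction.

For $f=\one_{[-1,1]}$ we have $g(0)=1$ and $g(\pm\infty)=0$, so the constant $1$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq} (iii)]
The kernel is radially decreasing, so $M_\varphi$ is dominated by the Hardy-Littlewood operator. It is therefore bounded on $L^2$ and, being sublinear, continuous there. By density and weak compactness we may assume that $f$ is Lipschitz with compact support.

Then $g$ is Lipschitz and vanishes at infinity. It belongs to $W^{1,2}$, because $|g(\cdot+h)-g|\le M_\varphi(f(\cdot+h)-f)$, as in \cite{Ki}. For $\eta>0$ the function $(w-\eta)_+$ has compact support in $\{w>0\}$, where $g$ is subharmonic. Hence $\int\nabla g\cdot\nabla(w-\eta)_+\le0$. Letting $\eta\to0$ gives $\|\nabla g\|_2^2\le\int\nabla g\cdot\nabla f$, and the Cauchy-Schwarz inequality finishes the proof.
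\end{proof}

\subsection{Counterexamples near every kernel: Proof of Theorem \ref{generic}}
Since $\|M_\varphi f-M_\psi f\|_\infty\le\|\varphi-\psi\|_1\|f\|_\infty$ and the variation is lower semicontinuous under uniform convergence, the set in question is open.

Finite convex combinations of the kernels $\beta_r$, $r>0$, are dense in $\mathcal K$. Let $\varphi$ be one of them. After a dilation, $\varphi$ is supported in $[-1,1]$ and equals a constant $j>0$ on some interval $(1-\delta,1)$. It suffices to show that for every small $\theta>0$ there is $\Lambda$ for which
$$K=(1-\theta)\varphi+\theta\beta_\Lambda$$
is a counterexample. The wide part of $K$ will detect a distant part of $f$ that penalizes the scale $t$. This distant part has a fixed variation, and it creates a gain in each of $N-1$ cells.

{\it Step 1: The local pattern.} Choose $0<\kappa<1/8$ with $(1-3\kappa)/(1+\kappa)>1-\delta$. Put $t_0=1+\kappa$ and $\gamma=2\kappa j/t_0$. Let $h$ be the indicator function of the set of points within distance $\kappa$ of an odd integer. We have $\varphi_{t_0}(z)=j/t_0$ for $1-3\kappa\le|z|<1+\kappa$, and $\varphi_{t_0}(z)=0$ for $|z|>1+\kappa$. Hence
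\begin{equation}\label{pattern}
h*\varphi_{t_0}(0)=2\gamma,\qquad h*\varphi_{t_0}(2\kappa)=\gamma .
\end{equation}
In particular $\gamma\le1/2$.

The function $q(t)=h*\varphi_t(2\kappa)$ is continuous, takes values in $[0,1]$ and vanishes for $t\le5/8$. So we can choose a smooth function $P\ge q$ on $[0,\infty)$ such that
$$P=0\ \text{ on }[0,\tfrac12],\qquad P(t)=1\ \text{ for large }t,\qquad P(t_0)\le\tfrac54\gamma .$$

{\it Step 2: The distant part.} Fix $0<\theta\le\gamma/16$. Define an even function $F$ by
$$F(t)=B-\theta^{-1}\big(tP(t)\big)'\qquad(t\ge0),$$
with $B$ so large that $F\ge0$. Then $F=B$ on $[-\frac12,\frac12]$, the number $V=\var F$ is finite, and
$$F*\beta_t(0)=B-P(t)/\theta\le B\qquad(t>0).$$
For $|z|\le1/4$ and all $t>0$,
\begin{equation}\label{shift}
|F*\beta_t(z)-F*\beta_t(0)|\le2V|z| .
\end{equation}
Indeed, both terms equal $B$ when $t\le1/4$, and otherwise $|(F*\beta_t)'|\le V/(2t)\le2V$.

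For a positive integer $N$ and $\Lambda\ge8N+8$ with $4NV/\Lambda\le\theta$, put
$$F^\Lambda(x)=F(x/\Lambda),\qquad f=F^\Lambda+h\one_{[0,2N]} .$$
Then $\var f\le V+2N$, and $F^\Lambda=B$ on $[-2,2N+2]$. Since $\varphi$ is a convex combination of the kernels $\beta_r$, \eqref{shift} gives, for $x\in[0,2N]$ and $t>0$,
\begin{equation}\label{far}
\big|F^\Lambda*\beta_{\Lambda t}(x)-B+P(t)/\theta\big|\le\theta,\qquad F^\Lambda*\varphi_t(x)\le B+\theta .
\end{equation}
We also have $F^\Lambda*\varphi_{t_0}(x)=B$ for these $x$.

{\it Step 3: Conclusion.} Note that $K_t=(1-\theta)\varphi_t+\theta\beta_{\Lambda t}$. Let $1\le k\le N-1$. At $y=2k\pm2\kappa$, by \eqref{far} and the evenness and periodicity of $h$, for every $t>0$,
$$f*K_t(y)\le(1-\theta)\big(B+\theta+q(t)\big)+\theta\big(B-P(t)/\theta+\theta+1\big)\le B+2\theta .$$
At the point $2k$, by \eqref{pattern} and \eqref{far},
$$f*K_{t_0}(2k)\ge(1-\theta)(B+2\gamma)+\theta\big(B-P(t_0)/\theta-\theta\big)\ge B+\frac\gamma2\ge B+8\theta .$$
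Letting $t\to0$ gives $M_Kf(2k\pm1)\ge B+1$.

These five points show that the variation of $M_Kf$ on $[2k-1,2k+1]$ is at least $2(1-2\theta)+2(6\theta)=2+8\theta$. Hence
$$\var M_Kf-\var f\ge(N-1)(2+8\theta)-2N-V=8\theta(N-1)-2-V .$$
Since $V$ does not depend on $N$ or $\Lambda$, this is positive for large $N$. As $K\in\mathcal K$ and $\|K-\varphi\|_1\le2\theta$, the theorem follows. \qed

\subsection{Optimal bounds on graphs: Proof of Theorem \ref{graphs}}
Again we assume $f\ge0$ and write $g=M^T_Gf$ and $w=g-f\ge0$. By Lemma \ref{key}, $\Delta g(v)\ge0$ whenever $w(v)>0$.

\begin{proof}[Proof of Theorem \ref{graphs} (i)]
Summation by parts gives
$$\sum_{\{u,v\}\in E}\big(g(u)-g(v)\big)\big(w(u)-w(v)\big)=-\sum_{v\in V}w(v)\Delta g(v)\le0 .$$
Substituting $w=g-f$ and using the Cauchy-Schwarz inequality, we get $(\var_2g)^2\le\var_2g\,\var_2f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs} (ii)]
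Number the vertices consecutively and write $g'(n)=g(n+1)-g(n)$. Put $\sigma_n=p|g'(n)|^{p-1}\sgn g'(n)$. On a path, set $g'=\sigma=0$ on the two missing edges beyond the endpoints. Then $\Delta g(n)=g'(n)-g'(n-1)$, so $w(n)(\sigma_n-\sigma_{n-1})\ge0$ at every vertex. On a path or a cycle, convexity gives
$$(\var_pf)^p-(\var_pg)^p\ge-\sum_n\sigma_nw'(n)=\sum_nw(n)(\sigma_n-\sigma_{n-1})\ge0 .$$

On $\Z$ the same computation gives, for integers $A<B$,
$$\sum_{n=A}^{B-1}\big(|f'(n)|^p-|g'(n)|^p\big)\ge\sigma_Aw(A)-\sigma_{B-1}w(B).$$
If $w$ vanishes at arbitrarily large integers, we choose $B$ among them. Otherwise $g$ is bounded and convex on a right half-line, and $\sigma_{B-1}\le0$ for large $B$. We choose $A$ symmetrically and let $A\to-\infty$ and $B\to\infty$.

On $\Z$ and on a cycle, the operator $1+a\Delta$ with $0\le a\le1/4$ preserves the class of nonincreasing functions of the distance to $0$. Since $e^{s\Delta}=\lim_k(1+s\Delta/k)^k$, the function $e^{s\Delta}\delta_0$ belongs to this class, and its sum is $1$. So for $f=\delta_0$ on $\Z$ we have $g(0)=1$ and $g(n)\le1/(2|n|+1)$. Therefore $\var g\ge2=\var f$.
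\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs} (iii)]
Let $m$ be the mean of $f$. Letting $\tau\to\infty$ shows that $g\ge m$. For a function $u$ on the cycle, let $N_u(\lambda)$ be the number of edges with exactly one endpoint in $\{u>\lambda\}$. Then $\var u=\int_\R N_u(\lambda)\,d\lambda$.

Suppose that $\{g>\lambda\}$ is not the whole cycle, and consider one of its maximal arcs. The maximum of $g$ over this arc is attained at some vertex $v$ that has a neighbor with a strictly smaller value. There $\Delta g(v)<0$, so $f(v)=g(v)>\lambda$. Since $f\le g$, each maximal arc of $\{g>\lambda\}$ thus contains a maximal arc of $\{f>\lambda\}$. Hence $N_g(\lambda)\le N_f(\lambda)$ for every $\lambda$.

For $\min f\le\lambda<m$ we have $N_g(\lambda)=0$ and $N_f(\lambda)\ge2$. Therefore
$$\var g\le\var f-2(m-\min f).$$
On the other hand,
$$\var f\le2\sum_{v}\big(f(v)-\min f\big)=2n(m-\min f).$$
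Together these give $\var g\le(1-\frac1n)\var f$.

For $f=\delta_0$ we have $g(0)=1$. By the monotonicity noted in the previous proof, $g\le1/n$ at a vertex farthest from $0$. So $\var g\ge2(1-\frac1n)$, and equality holds.
\end{proof}

\end{document}
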